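\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\dK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\veps}{\varepsilon}
\newcommand{\liml}{\overset{\mathcal{L}}{\longrightarrow}}
\newcommand{\pv}{\operatorname{p.v.}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\demend}{\hfill$\square$\medskip}

\keywords{Center of mass; Integrated Brownian motion; Occupation time; Arcsine law; Multi-dimensional martingales; Harmonic measure}

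\begin{document}
\title[The arcsine problem for the center of mass]{On the arcsine problem for the center of mass\\ and for integrated Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\'evy's arcsine law describes the fraction of time during which a random walk is positive. For the center of mass of the walk, the corresponding limit is the occupation time $T$ of integrated Brownian motion, of which only the first five moments had been computed. We determine the law of $T$. Its Stieltjes transform is given by the harmonic measure of one sheet of a hyperboloid in $\dR^4$. Its density is real-analytic and is expressed by a ratio of two explicit Fredholm determinants. Each moment is a polynomial in $1/\pi$ with coefficients in $\dQ(\sqrt3)$, and $\dP(T\le x)$ is equivalent to a constant times $x^{1/4}$ at zero. The proofs rest on a pair of martingales growing at different speeds.
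\end{abstract}
\maketitle

\section{Introduction}
\label{S-I}

Consider a real random walk $S_n=X_1+\cdots+X_n$ whose steps are independent, identically distributed and centered, with finite positive variance. Denote its center of mass by
\[
G_n=\frac1n\sum_{k=1}^nS_k .
\]
The arcsine law of L\'evy \cite{Levy39} and Erd\H{o}s and Kac \cite{ErdosKac47} states that the proportion of indices $k\le n$ with $S_k>0$ has the limiting density $1/(\pi\sqrt{x(1-x)})$. The recurrence and the fluctuations of $(G_n)$ are understood \cite{Grill88}, \cite{LoWade19}, but the analogue of the arcsine law has been missing. By the invariance principle, the problem is to find the distribution of
\begin{equation}
\label{DEFT}
T=\int_0^1\ind_{\{A_t>0\}}\,dt
\hspace{1cm}\text{where}\hspace{1cm}
A_t=\int_0^tB_s\,ds
\end{equation}
and $(B_t)$ is a Brownian motion starting from zero.

The process $(A_t)$ is called integrated Brownian motion, or the random acceleration process. Its first return to zero was described by McKean \cite{McKean63}, and its later returns by Lachal \cite{Lachal97}. The probability that it stays positive up to time $t$ decays like $t^{-1/4}$, and the same holds for integrated random walks \cite{Sinai92}, \cite{GJW99}, \cite{DW15}. Majumdar, Rosso and Zoia \cite{MRZ10} found the law of the time of its maximum. For Brownian motion, the time of the maximum and the occupation time have the same law. Ouandji Boutcheng et al. \cite{OB16} showed that this fails for $(A_t)$, by computing
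\begin{equation}
\label{M2}
\dE[T^2]=\frac{3\sqrt3}{4\pi},
\end{equation}
and they studied the law of $T$ by simulation. Burkhardt \cite{Burkhardt17} then obtained the first five moments. As far as we know, this is the best result available, and the distribution of $T$ has remained unknown.

\medskip
The purpose of this article is to determine this distribution. A decomposition similar to \eqref{DECOMP} below was used by Bercu and Laulin \cite{BL21} for the center of mass of the elephant random walk. They write $nG_n=b_nM_n-N_n$, where $b_n$ is deterministic and $(M_n)$, $(N_n)$ are martingales with different speeds, and they treat the pair as a single vector martingale. For independent steps $b_n=n$, and the continuous form of their identity is
\begin{equation}
\label{DECOMP}
A_t=tM_t-N_t
\hspace{1cm}\text{with}\hspace{1cm}
M_t=B_t,\qquad N_t=\int_0^ts\,dB_s .
\end{equation}
Multiplying $B$ by a positive constant does not change $T$, so we assume throughout that $\dE[B_t^2]=2t$. The bracket of $\cM_t=(M_t,N_t)^T$ is then
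\begin{equation}
\label{BRACKET}
\langle\cM\rangle_t=\begin{pmatrix}2t&t^2\\ t^2&2t^3/3\end{pmatrix}.
\end{equation}
In \cite{BL21}, the pair is normalized by a matrix in order to prove limit theorems. Here we use the exponential martingales of its linear combinations $\xi M-kN$. The three speeds in \eqref{BRACKET} and a killing rate $\lambda$ combine into the increment of a single cubic polynomial: for $k\ne0$,
\begin{equation}
\label{CUBIC}
\lambda t+\frac12\langle\xi M-kN\rangle_t=\frac{\Phi_\lambda(\xi)-\Phi_\lambda(\xi-kt)}{k}
\hspace{1cm}\text{where}\hspace{1cm}
\Phi_\lambda(\xi)=\lambda\xi+\frac{\xi^3}{3}.
\end{equation}
To study $T$, we kill the process at rate $\mu$ above zero and at rate $\lambda$ below zero, which produces two cubics. We show that the contribution of $\{A_t>0\}$ is a holomorphic function of $\Phi_\mu(\xi)$ in the upper half-plane, and that of $\{A_t<0\}$ a holomorphic function of $\Phi_\lambda(\xi)$ in the lower half-plane. Gluing the two gives a Dirichlet problem between two hyperbolas.

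Some of the other ingredients are classical. Our use of Liouville's theorem is the Wiener--Hopf argument. Kinetic equations with one absorbing wall were solved by Marshall and Watson \cite{MW85} and by Burkhardt \cite{Burkhardt93}, and the cubic in \eqref{CUBIC} is the phase of the Airy functions used in \cite{Burkhardt93}, \cite{Burkhardt17}. Boundary value problems on a hyperbola also occur for reflected Brownian motion in a quadrant \cite{BF87}, \cite{FR19}. Finally, combining two Cauchy integrals into a Fredholm equation is the usual treatment of boundary value problems with a shift \cite{Gakhov66}.

\medskip
Section \ref{S-MR} contains the statements, first on the Stieltjes transform of $T$, then on its density and its moments, and lastly on the center of mass. The martingale argument is carried out in Section \ref{S-MA}. Appendix \ref{A-A} recalls three tools from analysis, and Appendices \ref{A-B} and \ref{A-C} complete the proofs.

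\section{Main results}
\label{S-MR}

\subsection{The Stieltjes transform}
For $\lambda,\mu>0$, consider the region of $\dR^4$ lying between two sheets of hyperboloids,
\[
\cD=\Bigl\{(w,y)\in\dR^3\times\dR\ :\ -\sqrt{\lambda+\|w\|^2/3}<y<\sqrt{\mu+\|w\|^2/3}\Bigr\}.
\]
Let $\omega=\omega(\lambda,\mu)$ be the probability that a standard Brownian motion in $\dR^4$, starting from the origin, leaves $\cD$ through the upper sheet.

\begin{thm}
\label{T-ST}
For all $\lambda,\mu>0$,
\begin{equation}
\label{ST}
\dE\Bigl[\frac{1}{\lambda(1-T)+\mu T}\Bigr]=\frac{\omega}{\lambda}+\frac{1-\omega}{\mu}.
\end{equation}
The two terms on the right are the contributions of the events $\{A_1<0\}$ and $\{A_1>0\}$, respectively.
\end{thm}

\begin{rem}
If the two sheets are replaced by the hyperplanes $y=-\sqrt\lambda$ and $y=\sqrt\mu$, then $\omega=\sqrt\lambda/(\sqrt\lambda+\sqrt\mu)$ and the right-hand side of \eqref{ST} becomes $1/\sqrt{\lambda\mu}$. This is the transform of the arcsine law. Thus, passing from the walk to its center of mass amounts to bending the hyperplanes into hyperboloids.
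\end{rem}

\noindent
The geometry of $\cD$ also gives the behavior at the endpoints.

\begin{thm}
\label{T-END}
There is a constant $0<\kappa<\infty$ such that
\[
\lim_{x\to0}\frac{\dP(T\le x)}{x^{1/4}}=\lim_{x\to0}\frac{\dP(T\ge1-x)}{x^{1/4}}=\kappa .
\]
\end{thm}

\subsection{The density}
For $\lambda,\mu\in\dC\setminus(-\infty,0]$ and real $\xi,\eta$, let $Q_\lambda(\xi,\eta)=3\lambda+\xi^2+\xi\eta+\eta^2$ and
\begin{equation}
\label{DEFK}
K(\xi,\eta)=\frac{3(\mu-\lambda)}{2\pi i}\,\frac{2\xi+\eta}{Q_\lambda(\xi,\eta)\,Q_\mu(\xi,\eta)},
\qquad
h(\xi)=\frac{i\sqrt3}{2}\Bigl(\frac{\xi}{\sqrt{4\lambda+\xi^2}}+\frac{\xi}{\sqrt{4\mu+\xi^2}}\Bigr),
\end{equation}
with principal square roots. Put $\widetilde K(\xi,\eta)=K(\xi,\eta)+h(\xi)K(0,\eta)$. We denote by
\begin{equation}
\label{DEFDELTA}
\Delta(\lambda,\mu)=1+\sum_{n=1}^\infty\frac{(-1)^n}{n!}\int_{\dR^n}\det\bigl(K(\eta_j,\eta_\ell)\bigr)_{1\le j,\ell\le n}\,d\eta_1\cdots d\eta_n
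\end{equation}
the Fredholm determinant of $K$, and by $\widetilde\Delta(\lambda,\mu)$ that of $\widetilde K$. Both series converge absolutely.

\begin{thm}
\label{T-DENS}
For all $\lambda,\mu>0$, we have $2\omega\Delta=\widetilde\Delta$. Moreover, $T$ has a density $\rho$, which is real-analytic on $(0,1)$ and is given by
\begin{equation}
\label{DENS}
\rho(x)=\frac{1}{2\pi x(1-x)}\,\Im\frac{\widetilde\Delta\bigl(ix,\,i(x-1)\bigr)}{\Delta\bigl(ix,\,i(x-1)\bigr)} .
\end{equation}
The zeros of the denominator in $(0,1)$, if any, are isolated and are removable singularities of the quotient.
\end{thm}

\subsection{The moments}
Write $Q=Q_1$ and define bounded continuous functions $\varphi_0,\varphi_1,\ldots$ on $\dR$ by
\begin{equation}
\label{REC}
\varphi_n(\xi)=\ind_{\{n\text{ even}\}}\binom{2n}{n}\frac{i\sqrt3\,\xi}{(4+\xi^2)^{n+1/2}}
+\sum_{\substack{1\le j\le n\\ j\text{ odd}}}\frac{3^j}{\pi i}\int_\dR\frac{2\xi+\eta}{Q(\xi,\eta)^{j+1}}\,\varphi_{n-j}(\eta)\,d\eta .
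\end{equation}

\begin{thm}
\label{T-MOM}
The odd moments of $2T-1$ vanish and, for all $n\ge1$,
\begin{equation}
\label{MOM}
\dE\bigl[(2T-1)^{2n}\bigr]=1-\sum_{j=1}^n\varphi_{2j-1}(0).
\end{equation}
Each integral in \eqref{REC} is a finite sum of residues of elementary functions. Every moment of $T$ is a polynomial in $1/\pi$ with coefficients in $\dQ(\sqrt3)$.
\end{thm}

\begin{rem}
The first step of the recursion gives
\[
\varphi_1(0)=\frac{3\sqrt3}{\pi}\int_\dR\frac{\eta^2\,d\eta}{(3+\eta^2)^2\sqrt{4+\eta^2}}=2-\frac{3\sqrt3}{\pi},
\]
and we recover \eqref{M2}. Numerical integration at the next order yields $\dE[T^4]\approx0.34259$, in agreement with \cite{Burkhardt17}. These checks are not used in the proofs.
\end{rem}

\subsection{The center of mass}
The law described above answers the question we started with.

\begin{thm}
\label{T-CM}
For every random walk with independent, identically distributed, centered steps of finite positive variance,
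\[
\frac1n\sum_{k=1}^n\ind_{\{G_k>0\}}\liml T .
\]
\end{thm}

\begin{rem}
We do not claim an elementary expression for $\rho$ or for $\kappa$. Our argument uses the time homogeneity of $(A_t,B_t)$, so it does not cover the elephant random walk of \cite{BL21} when its parameter $a$ is nonzero.
\end{rem}

\section{A two-dimensional martingale approach}
\label{S-MA}

Fix $\lambda,\mu>0$ and let
\[
\Lambda_t=\int_0^t\bigl(\mu\ind_{\{A_s>0\}}+\lambda\ind_{\{A_s\le0\}}\bigr)\,ds .
\]
For real $\xi$ and complex $k$ with $\pm\Im k\ge0$, define
\[
r_\pm(t,\xi,k)=\dE\bigl[e^{-\Lambda_t+i\xi B_t+ikA_t}\,\ind_{\{\pm A_t>0\}}\bigr],
\qquad
R_\pm(\xi,k)=\int_0^\infty r_\pm(t,\xi,k)\,dt .
\]
By scaling, $(\Lambda_t,\operatorname{sign}A_t)$ has the law of $(t\Lambda_1,\operatorname{sign}A_1)$. Since $\Lambda_1=\lambda(1-T)+\mu T$,
\begin{equation}
\label{RZERO}
R_\pm(0,0)=\dE\Bigl[\frac{\ind_{\{\pm A_1>0\}}}{\lambda(1-T)+\mu T}\Bigr].
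\end{equation}
The matrix \eqref{BRACKET} is invertible, so $(A_t,B_t)$ has a density for $t>0$. As $\Lambda_t\ge t\min(\lambda,\mu)$, both $R_\pm$ and $\partial_\xi R_\pm$ are Fourier--Laplace transforms of integrable functions on a half-plane. They are therefore continuous in $(\xi,k)$ and holomorphic in $k$ for $\pm\Im k>0$. By the Riemann--Lebesgue lemma,
\begin{equation}
\label{RL}
R_\pm(\xi,k)\to0\quad\text{and}\quad\partial_\xi R_\pm(\xi,k)\to0
\hspace{1cm}\text{as }|\xi|+|k|\to\infty,\ \ \pm\Im k\ge0 .
\end{equation}

\begin{lem}
\label{L-WH}
There is a continuous function $f:\dR\to\dC$ such that, for all real $\xi$,
\begin{align}
\Phi_\mu'(\xi)R_+(\xi,k)-k\,\partial_\xi R_+(\xi,k)&=f(\xi)&&\text{if }\Im k\ge0,\label{WHP}\\
\Phi_\lambda'(\xi)R_-(\xi,k)-k\,\partial_\xi R_-(\xi,k)&=1-f(\xi)&&\text{if }\Im k\le0.\label{WHM}
\end{align}
\end{lem}

\begin{proof}
Let $k$ be real and put $r=r_++r_-$. By \eqref{DECOMP} and \eqref{BRACKET},
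\[
\xi M_t-kN_t=(\xi-kt)B_t+kA_t,
\qquad
v(t):=\frac12\langle\xi M-kN\rangle_t=\int_0^t(\xi-ks)^2\,ds .
\]
The martingale $\cE_t=\exp\bigl(i(\xi M_t-kN_t)+v(t)\bigr)$ is bounded on bounded time intervals. Integration by parts gives $\dE[e^{-\Lambda_t}\cE_t]=1-\dE\bigl[\int_0^te^{-\Lambda_s}\cE_s\,d\Lambda_s\bigr]$, that is,
\[
e^{v(t)}\,r(t,\xi-kt,k)=1-\int_0^te^{v(s)}\,(\mu r_++\lambda r_-)(s,\xi-ks,k)\,ds .
\]
The functions $r_\pm$ and $\partial_\xi r_\pm$ are continuous for $t>0$. We may thus differentiate in $t$, and since $\Phi_\lambda'(\xi)=\lambda+\xi^2$, we obtain
\[
\partial_tr=k\,\partial_\xi r-\Phi_\mu'\,r_+-\Phi_\lambda'\,r_- .
\]
Now $r$ tends to $1$ as $t\to0$ and to $0$ as $t\to\infty$. Integrating over $t$ yields, for real $k$,
\begin{equation}
\label{WHEQ}
\Phi_\mu'R_+-k\,\partial_\xi R_+=1-\bigl(\Phi_\lambda'R_--k\,\partial_\xi R_-\bigr).
\end{equation}
Fix $\xi$. The left-hand side of \eqref{WHEQ} is holomorphic in $k$ in the upper half-plane, the right-hand side is holomorphic in the lower half-plane, and both are continuous up to the real line. Together they form an entire function of $k$, which is $o(|k|)$ by \eqref{RL}. It is therefore constant, and we call its value $f(\xi)$.
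\end{proof}

\noindent
The next lemma is the heart of the matter. Note that $\Phi_\lambda$ and $\Phi_\mu$ are odd increasing diffeomorphisms of $\dR$.

\begin{lem}
\label{L-HARDY}
There are functions $g_\pm$, continuous on $\{\pm\Im p\ge0\}$, holomorphic inside, vanishing at infinity and of class $C^1$ on $\dR$, such that $g_\pm(-\bar p)=\overline{g_\pm(p)}$ and, for all real $\xi$,
\begin{equation}
\label{WELD}
f(\xi)=\Phi_\mu'(\xi)\,g_+\bigl(\Phi_\mu(\xi)\bigr),
\hspace{1cm}
1-f(\xi)=\Phi_\lambda'(\xi)\,g_-\bigl(\Phi_\lambda(\xi)\bigr).
\end{equation}
\end{lem}

\begin{proof}
Define $g_\pm$ on $\dR$ by $g_+(\Phi_\mu(\xi))=R_+(\xi,0)$ and $g_-(\Phi_\lambda(\xi))=R_-(\xi,0)$. These functions are $C^1$, vanish at infinity and satisfy $g_\pm(-p)=\overline{g_\pm(p)}$. Identity \eqref{WELD} is Lemma \ref{L-WH} at $k=0$.

For $\theta>0$, equation \eqref{WHP} with $k=i/\theta$ can be written as
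\[
\frac{d}{d\xi}\Bigl(R_+(\xi,i/\theta)\,e^{i\theta\Phi_\mu(\xi)}\Bigr)=i\theta f(\xi)\,e^{i\theta\Phi_\mu(\xi)} .
\]
Integrate over $[-L,L]$ and substitute $p=\Phi_\mu(\xi)$. This gives
\[
\Bigl|\int_{-\Phi_\mu(L)}^{\Phi_\mu(L)}g_+(p)\,e^{i\theta p}\,dp\Bigr|\le\frac{|R_+(L,i/\theta)|+|R_+(-L,i/\theta)|}{\theta}.
\]
By \eqref{RL}, the right-hand side tends to zero as $L\to\infty$, locally uniformly in $\theta>0$. Theorem \ref{T-HARDY} then provides the extension of $g_+$. It is a Poisson integral, so it inherits the symmetry. The same argument applied to \eqref{WHM} with $k=-i/\theta$ extends $g_-$ to the lower half-plane.
\end{proof}

\appendix

\section{Three classical results of analysis}
\label{A-A}

The first result is the description of Hardy spaces by their spectrum, together with the Plemelj formula \cite[Chapters II and III]{Garnett07}.

\begin{thm}
\label{T-HARDY}
Let $g:\dR\to\dC$ be continuous and vanish at infinity. Suppose that the Fourier transform $\int g(p)e^{i\theta p}dp$, taken in the sense of distributions, vanishes for $\theta>0$. Then the Poisson integral of $g$ is holomorphic in the upper half-plane, continuous on its closure, and vanishes at infinity. If in addition $g$ is $C^1$ and $g(p)=O(|p|^{-2/3})$, then for all real $p$,
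\[
g(p)=\frac{1}{\pi i}\pv\int_\dR\frac{g(p')}{p'-p}\,dp' .
\]
The same holds for $\theta<0$ and the lower half-plane, with the opposite sign in the last formula.
\end{thm}

\noindent
The second is the Phragm\'en--Lindel\"of principle in its sharp form. It holds because, in a sector of opening $\pi/3$, the arc of radius $r$ has harmonic measure $O(r^{-3})$ from any fixed point.

\begin{thm}
\label{T-PL}
Let $U$ be an open subset of a sector of opening $\pi/3$. Let $u$ be harmonic in $U$ and continuous on its closure, with $u\le0$ on $\partial U$ and $u(\xi)=o(|\xi|^3)$ at infinity. Then $u\le0$ in $U$.
\end{thm}

\noindent
The third is Fredholm's theory \cite[Chapter 24]{Lax02}, transported from a compact interval by $\eta=\tan\theta$. Call a kernel $L$ \emph{admissible} if $(1+\eta^2)L(\xi,\eta)$ extends continuously to $[-\infty,\infty]^2$.

\begin{thm}
\label{T-FRED}
For admissible $L$, the series \eqref{DEFDELTA} defining $\det(I-L)$ converges absolutely, uniformly over families for which $(1+\eta^2)L(\xi,\eta)$ is uniformly bounded. If $\det(I-L)\ne0$, then $I-L$ is invertible on $C([-\infty,\infty])$. In that case, for any admissible kernel of the form $a(\xi)b(\eta)$,
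\[
\det(I-L-a\otimes b)=\det(I-L)\Bigl(1-\int_\dR b(\eta)\,\bigl((I-L)^{-1}a\bigr)(\eta)\,d\eta\Bigr).
\]
\end{thm}

\section{Proofs of the harmonic measure results}
\label{A-B}

\subsection{The Stieltjes transform}
\ \smallskip

\noindent{\bf Proof of Theorem \ref{T-ST}.}
We write $\xi=x+iy$ and consider the planar domain
\[
\Omega=\Bigl\{\xi\in\dC\ :\ -\sqrt{\lambda+x^2/3}<y<\sqrt{\mu+x^2/3}\Bigr\}.
\]
We have
\begin{equation}
\label{REIM}
\Re\Phi_\mu(\xi)=x\Bigl(\mu+\frac{x^2}{3}-y^2\Bigr),
\hspace{1cm}
\Im\Phi_\mu(\xi)=y\Bigl(\mu+x^2-\frac{y^2}{3}\Bigr).
\end{equation}
Hence $\Phi_\mu$ maps $\overline\Omega\cap\{y>0\}$ into the upper half-plane. It maps the upper boundary of $\Omega$ and the line $\{x=0\}$ into the imaginary axis. The same statements hold for $\Phi_\lambda$, with the lower half-plane and the lower boundary.

Let $P_\pm(p)=\int_0^pg_\pm$. By Lemma \ref{L-HARDY}, $P_\pm(p)=o(|p|)$ at infinity, and $P_\pm$ is purely imaginary on the imaginary axis. Define on $\overline\Omega$
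\[
F(\xi)=\begin{cases}P_+(\Phi_\mu(\xi))&\text{if }y\ge0,\\ \xi-P_-(\Phi_\lambda(\xi))&\text{if }y\le0.\end{cases}
\]
By \eqref{WELD}, both expressions are equal to $\int_0^\xi f$ on the real line. So $F$ is continuous on $\overline\Omega$, holomorphic in $\Omega$ by Morera's theorem, and $F'=f$ on $\dR$. The harmonic function $u=\Re F$ is odd in $x$, it is $o(|\xi|^3)$ at infinity, and
\begin{equation}
\label{DIR}
u=0\ \text{ on the upper boundary of }\Omega,
\hspace{1cm}
u=x\ \text{ on the lower boundary of }\Omega .
\end{equation}
The set $\Omega\cap\{x>0\}$ is contained in the sector $\{|y|<\sqrt{\max(\lambda,\mu)}+x/\sqrt3\}$, whose opening is $\pi/3$. Theorem \ref{T-PL}, applied to $-u$ and to $u-x$, shows that
\begin{equation}
\label{UBOUND}
0\le u\le x\hspace{1cm}\text{on }\Omega\cap\{x\ge0\}.
\end{equation}

We now pass to $\dR^4$ by setting $H(w,y)=u(\|w\|+iy)/\|w\|$. Since $u$ is real-analytic and odd in $x$, the function $H$ is smooth in $\cD$, and $H(0)=\partial_xu(0)$. This number is $f(0)=\mu R_+(0,0)$, which is real. The Laplacian in $\dR^3$ of a radial function $u/x$ is $(\partial_x^2u)/x$, so $H$ is harmonic in $\cD$. By \eqref{UBOUND} it is bounded. By \eqref{DIR} it tends to $0$ on the upper sheet and to $1$ on the lower sheet, except possibly at the two vertices $w=0$.

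Brownian motion in $\dR^4$ does not hit these two points. It leaves $\cD$ almost surely, because the complement of $\cD$ contains a cone. Optional stopping therefore gives
\begin{equation}
\label{EXIT}
H(w,y)=\dP_{(w,y)}\bigl(\text{exit from $\cD$ through the lower sheet}\bigr).
\end{equation}
In particular $f(0)=1-\omega$. Lemma \ref{L-WH} at $\xi=k=0$ now yields $R_+(0,0)=(1-\omega)/\mu$ and $R_-(0,0)=\omega/\lambda$. In view of \eqref{RZERO}, the theorem is proved.
\demend

\subsection{The endpoints}
\ \smallskip

\noindent{\bf Proof of Theorem \ref{T-END}.}
The variables $T$ and $1-T$ have the same law, so it is enough to consider the endpoint $0$. We take $\mu=1$ and let $\lambda\to0$. Put $V_\lambda=x-u$, so that $\omega=\partial_xV_\lambda(0)$.

By \eqref{EXIT}, $V_\lambda/x$ is the probability of leaving $\cD$ through the upper sheet. It decreases as $\lambda$ decreases. On
\[
\Omega_0=\bigl\{x>0,\ -x/\sqrt3<y<\sqrt{1+x^2/3}\bigr\},
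\]
it is at least the probability of reaching the upper sheet before the cone $\{y=-\|w\|/\sqrt3\}$, which is positive. By Harnack's theorem, $V_\lambda$ converges locally uniformly on $\Omega_0$ to a positive harmonic function $V_0$.

Next we straighten the boundary near the origin. For $s$ in the half-strip $\{\Re s>0,\ -\pi/6<\Im s<\pi/2\}$, let
\[
\xi=2\sqrt\lambda\,\sinh s,
\hspace{1cm}
\zeta=\lambda^{3/4}\Bigl(2\sinh\Bigl(\frac{3s}{2}-\frac{i\pi}{4}\Bigr)+i\sqrt2\Bigr).
\]
This defines a conformal map $\xi\mapsto\zeta_\lambda(\xi)$ from $\{x>0,\ y>-\sqrt{\lambda+x^2/3}\}$ onto the right half-plane. It is holomorphic near $0$, with
\[
\zeta_\lambda(0)=0,\hspace{1cm}\zeta_\lambda'(0)=\frac{3\lambda^{1/4}}{2\sqrt2}.
\]
For fixed $\zeta$, we have $\zeta_\lambda^{-1}(\zeta)\to(e^{i\pi/4}\zeta)^{2/3}$ as $\lambda\to0$. Moreover, $|\zeta|<1/4$ implies $\lambda^{3/4}e^{3\Re s/2}\le1/4+3\lambda^{3/4}$, and hence $|\xi|<1$ when $\lambda$ is small.

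It follows that $W_\lambda=V_\lambda\circ\zeta_\lambda^{-1}$ is harmonic in the half-disc $\{|\zeta|<1/4,\ \Re\zeta>0\}$, takes values in $[0,1]$, and vanishes on the diameter. Extend it to the disc by reflection. The functions $W_\lambda$ are uniformly bounded and converge pointwise, so their derivatives at $0$ converge as well. The limit function is positive on the half-disc and zero on the diameter. By Hopf's lemma, its normal derivative $\beta$ at $0$ is positive. The chain rule gives
\[
\omega(\lambda,1)\sim c\,\lambda^{1/4}\hspace{1cm}\text{with}\hspace{1cm}c=\frac{3\beta}{2\sqrt2}.
\]
Since $\lambda(1-T)+T=\lambda+(1-\lambda)T$, we deduce from \eqref{ST} that, as $\lambda\to0$,
\[
\int_0^\infty e^{-\lambda t}\,\dE\bigl[e^{-tT}\bigr]\,dt=\dE\Bigl[\frac1{\lambda+T}\Bigr]\sim c\,\lambda^{-3/4}.
\]
Karamata's Tauberian theorem for monotone densities \cite[Section XIII.5]{Feller71} yields $\dE[e^{-tT}]\sim c\,t^{-1/4}/\Gamma(3/4)$ as $t\to\infty$. A second application of Karamata's theorem gives the result, with $\kappa=c/(\Gamma(3/4)\Gamma(5/4))$.
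\demend

\section{Proofs of the distributional results}
\label{A-C}

\subsection{The density}
Both the density and the moments come from the following integral equation.

\begin{lem}
\label{L-IE}
For $\lambda,\mu>0$, the function $\varphi=2f-1$ is bounded, $\varphi(0)=1-2\omega$, and
\begin{equation}
\label{IE}
\varphi(\xi)=h(\xi)+\int_\dR K(\xi,\eta)\,\varphi(\eta)\,d\eta .
\end{equation}
\end{lem}

\begin{proof}
The value of $\varphi(0)$ follows from $f(0)=1-\omega$. By \eqref{UBOUND}, $|u|\le|x|$ in $\Omega$. For some $c>0$, the domain $\Omega$ contains the disc of radius $c(1+|\xi|)$ around each real point $\xi$. The interior gradient estimate for harmonic functions then shows that $|f|=|\nabla u|$ is bounded on $\dR$.

By \eqref{WELD}, $g_\pm(p)=O(|p|^{-2/3})$ on $\dR$, so the Plemelj formula of Theorem \ref{T-HARDY} applies. After the changes of variables $p'=\Phi_\mu(\eta)$ and $p'=\Phi_\lambda(\eta)$, it reads
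\begin{equation}
\label{PLEM}
f(\xi)=\frac1{\pi i}\pv\!\int_\dR k_\mu(\xi,\eta)f(\eta)\,d\eta,
\qquad
1-f(\xi)=-\frac1{\pi i}\pv\!\int_\dR k_\lambda(\xi,\eta)\bigl(1-f(\eta)\bigr)\,d\eta,
\end{equation}
where
\[
k_\lambda(\xi,\eta)=\frac{\Phi_\lambda'(\xi)}{\Phi_\lambda(\eta)-\Phi_\lambda(\xi)}=\frac1{\eta-\xi}-\frac{2\xi+\eta}{Q_\lambda(\xi,\eta)} .
\]
Subtracting the two identities in \eqref{PLEM}, we get
\[
\varphi(\xi)=\frac1{2\pi i}\pv\!\int_\dR(k_\mu+k_\lambda)(\xi,\eta)\,d\eta+\frac1{2\pi i}\int_\dR(k_\mu-k_\lambda)(\xi,\eta)\,\varphi(\eta)\,d\eta .
\]
The singularities cancel in the second term, and $k_\mu-k_\lambda=2\pi iK$. For the first term, the identity $Q_\lambda=(\eta+\xi/2)^2+3(4\lambda+\xi^2)/4$ gives
\[
\pv\!\int_\dR k_\lambda(\xi,\eta)\,d\eta=-\frac{3\xi}{2}\int_\dR\frac{d\eta}{Q_\lambda(\xi,\eta)}=-\frac{\sqrt3\,\pi\,\xi}{\sqrt{4\lambda+\xi^2}} .
\]
Hence the first term is $h(\xi)$.
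\end{proof}

\noindent{\bf Proof of Theorem \ref{T-DENS}.}
Locally uniformly in $\lambda,\mu\in\dC\setminus(-\infty,0]$, the function $h$ is bounded and
\begin{equation}
\label{KBOUND}
|K(\xi,\eta)|\le C(1+|\xi|+|\eta|)^{-3}.
\end{equation}
Moreover $h$ has limits at $\pm\infty$. Thus $K$ and $\widetilde K$ are admissible, and by Theorem \ref{T-FRED}, $\Delta$ and $\widetilde\Delta$ are holomorphic in $(\lambda,\mu)$. Clearly $\Delta(\lambda,\lambda)=1$. Rescaling the integration variables shows that $\Delta(c\lambda,c\mu)=\Delta(\lambda,\mu)$ for $c>0$.

Take $\lambda,\mu>0$ close to $1$, so that $\Delta\ne0$. By \eqref{IE} and \eqref{KBOUND}, $\varphi$ has limits at $\pm\infty$, and therefore $\varphi=(I-K)^{-1}h$. Since $h(0)=0$, Theorem \ref{T-FRED} gives
\[
\widetilde\Delta=\Delta\Bigl(1-\int_\dR K(0,\eta)\,\varphi(\eta)\,d\eta\Bigr)=\Delta\bigl(1-\varphi(0)\bigr)=2\omega\Delta .
\]
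By Theorem \ref{T-ST}, $\omega=\lambda\,\dE[\ind_{\{A_1<0\}}/(\lambda(1-T)+\mu T)]$, and this expression is holomorphic for $\Re\lambda>0$, $\Re\mu>0$. So the identity $\widetilde\Delta=2\omega\Delta$ extends to that whole region, where \eqref{ST} becomes
\begin{equation}
\label{STDET}
\Delta(\lambda,\mu)\Bigl(\dE\Bigl[\frac1{\lambda(1-T)+\mu T}\Bigr]-\frac1\mu\Bigr)=\frac{\mu-\lambda}{2\lambda\mu}\,\widetilde\Delta(\lambda,\mu).
\end{equation}

We choose $\lambda=iz$ and $\mu=i(z-1)$, and write $\delta(z)$, $\widetilde\delta(z)$ for the two determinants. They are holomorphic in the connected open set $U$ obtained by removing from $\dC$ the half-lines $i[0,\infty)$ and $1+i[0,\infty)$. This set contains the lower half-plane and the interval $(0,1)$. As $y\to\infty$, we have $\delta(-iy)=\Delta(1,1-i/y)\to1$, so $\delta$ is not identically zero. For $\Im z<0$, both $\lambda$ and $\mu$ have positive real parts, and \eqref{STDET} reads
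\begin{equation}
\label{CAUCHY}
\dE\Bigl[\frac1{z-T}\Bigr]=\frac1{z-1}+\frac{1}{2z(1-z)}\,\frac{\widetilde\delta(z)}{\delta(z)} .
\end{equation}
The right-hand side is meromorphic in $U$. For $0<x<1$, dominated convergence shows that $\veps\,|\dE[1/(x-i\veps-T)]|\to\dP(T=x)$ as $\veps\downarrow0$. Hence $x$ can be a pole only if it is an atom of $T$.

There is no such atom. Indeed, write $B_t=tB_1+\beta_t$, where the bridge $\beta$ is independent of $B_1$, and let $Z_t=t^{-2}\int_0^t\beta_s\,ds$. Then $T=\ell(B_1/2)$, where $\ell(b)$ is the Lebesgue measure of $\{t\in(0,1]:Z_t>-b\}$. Suppose that $b<b'$ and $\ell(b)=\ell(b')\in(0,1)$. The continuous function $Z$ then takes values above $-b$ and values at most $-b'$. So it lies in $(-b',-b)$ on a nonempty open set, which contradicts $\ell(b)=\ell(b')$. Given $Z$, the equality $T=x$ thus holds for at most one value of $B_1$, and $\dP(T=x)=0$.

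Consequently, the right-hand side of \eqref{CAUCHY} is holomorphic near $(0,1)$. By the Stieltjes inversion formula, the law of $T$ has on $(0,1)$ a density equal to $1/\pi$ times its imaginary part. This density is real-analytic and is given by \eqref{DENS}. Finally, $T$ has no mass at $0$ or $1$ by Theorem \ref{T-END}.
\demend

\subsection{The moments}
\ \smallskip

\noindent{\bf Proof of Theorem \ref{T-MOM}.}
Let $Y=2T-1$, which is a symmetric random variable, and take $\lambda=1-\veps$, $\mu=1+\veps$. By \eqref{ST} and Lemma \ref{L-IE},
\begin{equation}
\label{GENMOM}
\sum_{n=0}^\infty\dE[Y^{2n}]\,\veps^{2n}=\dE\Bigl[\frac1{1+\veps Y}\Bigr]=\frac{1-\veps\,\varphi(0)}{1-\veps^2}.
\end{equation}
Since $Q_\lambda Q_\mu=Q^2-9\veps^2$ and $Q\ge3$, we have for $|\veps|<1$
\[
K(\xi,\eta)=\sum_{j\text{ odd}}\frac{(3\veps)^j}{\pi i}\,\frac{2\xi+\eta}{Q(\xi,\eta)^{j+1}},
\hspace{1cm}
h(\xi)=\sum_{n\text{ even}}\binom{2n}{n}\frac{i\sqrt3\,\xi\,\veps^n}{(4+\xi^2)^{n+1/2}} .
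\]
These series converge in the operator norm and in the uniform norm, respectively. For small $\veps$, the solution $\varphi=(I-K)^{-1}h$ of \eqref{IE} is therefore a convergent power series in $\veps$, and its coefficients satisfy \eqref{REC}. Comparing coefficients in \eqref{GENMOM} proves \eqref{MOM}.

We turn to the evaluation of the integrals. Let $\dK=\dQ(e^{i\pi/6})=\dQ(i,\sqrt3)$, and let $\cA$ be the ring of meromorphic functions of $s$ generated over $\dK$ by
\[
\frac1\pi,\qquad\frac s\pi,\qquad e^s,\qquad e^{-s},\qquad\frac1{\sinh6s}.
\]
This ring is stable under differentiation and under the substitutions $s\mapsto\pm s+i\pi m/6$, where $m$ is an integer. At each point $i\pi m/6$, the Laurent coefficients of its elements belong to $\dK[1/\pi]$. We prove by induction that $\varphi_n(2\sinh s)$ coincides with an element of $\cA$ for real $s\ne0$.

The first term in \eqref{REC} belongs to $\cA$, since $\sqrt{4+\xi^2}=2\cosh s$ is invertible in $\cA$. In each integral, put $\xi=2\sinh s$ with $s\ne0$, and $\eta=2\sinh t$. Then
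\[
Q(\xi,\eta)=e^{-2t}\prod_{m=1}^4\bigl(e^t-e^{t_m}\bigr),
\qquad
\{t_1,\ldots,t_4\}=\Bigl\{s+\frac{2i\pi}3,\ s+\frac{4i\pi}3,\ -s+\frac{i\pi}3,\ -s+\frac{5i\pi}3\Bigr\}.
\]
By the induction hypothesis, the integrand with respect to $dt$ is a finite sum
\[
J(t)=\sum_\ell\Bigl(\frac t{2\pi i}\Bigr)^\ell H_\ell(t),
\]
where each $H_\ell$ is a rational function of $e^t$. On the real line, $J$ is bounded and is $O(e^{-2|t|})$. Hence $J$ has no pole in $\{0\le\Im t<\pi/6\}$, and each $H_\ell$ tends to zero exponentially fast as $\Re t\to\pm\infty$.

With $\mathrm B_\ell$ the Bernoulli polynomials, set
\[
\widehat J(t)=\sum_\ell\frac1{\ell+1}\,\mathrm B_{\ell+1}\Bigl(\frac t{2\pi i}\Bigr)H_\ell(t),
\hspace{1cm}\text{so that}\hspace{1cm}
\widehat J(t+2\pi i)-\widehat J(t)=J(t).
\]
We move the line of integration to $\Im t=\pi/12$ and apply the residue theorem in the strip of height $2\pi$ above it. This gives
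\begin{equation}
\label{RES}
\frac1{\pi i}\int_\dR J(t)\,dt=-2\sum_{m=1}^4\operatorname*{Res}_{t=t_m}\widehat J-2\sum_{m=1}^{12}\operatorname*{Res}_{t=i\pi m/6}\widehat J .
\end{equation}
The differences $e^{t_m}-e^{t_{m'}}$ for $m\ne m'$, and $e^{t_m}-e^{i\pi m'/6}$, divide $e^{12s}-1$ in $\dK[e^s,e^{-s}]$. They are thus invertible in $\cA$. Together with the stability properties of $\cA$, this shows that each residue in \eqref{RES} belongs to $\cA$, which completes the induction.

Since $\varphi_n$ is continuous, $\varphi_n(0)$ is the constant Laurent coefficient at $0$ of an element of $\cA$. So it belongs to $\dK[1/\pi]$. The moments of $T$ are real, and by \eqref{MOM} they belong to $\dQ(\sqrt3)[1/\pi]$.
\demend

\subsection{The center of mass}
\ \smallskip

\noindent{\bf Proof of Theorem \ref{T-CM}.}
For $0\le t\le1$, let $A^{(n)}_t=n^{-3/2}\sum_{j\le\lceil nt\rceil}S_j$. The sign of $A^{(n)}_t$ is that of $G_{\lceil nt\rceil}$ when $t>0$, so
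\[
\frac1n\sum_{k=1}^n\ind_{\{G_k>0\}}=\int_0^1\ind_{\{A^{(n)}_t>0\}}\,dt .
\]
By Donsker's theorem, $A^{(n)}$ converges in law, for the uniform topology, to a positive multiple of $A$. The functional $a\mapsto\int_0^1\ind_{\{a(t)>0\}}dt$ is continuous at every path whose zero set has Lebesgue measure zero. Almost every path of $A$ has this property, because $\dP(A_t=0)=0$ for $t>0$. The continuous mapping theorem concludes the proof.
\demend

\end{document}
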